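\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Lossless Stability Implication from Certified Detectability to Convex Moving-Horizon Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Global stability guarantees for nonlinear moving-horizon estimation (MHE) presuppose that a nonconvex program is solved to nearly global optimality at every time, or that a stable observer is already available. This work removes both requirements for every system whose exponential detectability has a sum-of-squares certificate. The proposed estimator minimizes a moment relaxation of the least-squares cost minus the variance of the terminal state, which is a convex problem. Its error obeys the certified detectability inequality itself, with the same rate and gains, whether or not the relaxation is tight. Under box constraints, robust global exponential stability is obtained with a fixed number of arithmetic operations per step. This number is polynomial in the dimension for certificates of fixed order. Every exponentially detectable polynomial system on a bounded box is shown to have a certificate of some order. Detectability alone does not give tractability: unless $\mathrm{NP}=\mathrm{RP}$, no polynomial-time estimator exists for the exponentially detectable systems of degree four.
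\end{abstract}

\begin{IEEEkeywords}
Nonlinear systems; moving-horizon estimation; robust stability; incremental input/output-to-state stability; semidefinite relaxation; computational complexity
\end{IEEEkeywords}

\section{Introduction}

Optimization-based state estimation fits a model trajectory to the measurements and takes its end point as the estimate. It accommodates nonlinear dynamics and constraints without linearization \cite{RMD}. Full information estimation (FIE) fits the whole record, so its size grows with time. Moving-horizon estimation (MHE) fits a window of fixed length and is the form meant for implementation.

The stability theory of both rests on incremental input/output-to-state stability (i-IOSS). This property was introduced in \cite{SW} and is necessary for any robustly stable estimator to exist \cite{ART}. References \cite{Hu,KM} proved that it is also sufficient for FIE. They further showed that stability passes to MHE with a long horizon, exactly under exponential detectability and, by \cite{Hu}, practically in general. Reference \cite{Sch} gave a Lyapunov analysis with shorter horizons, together with convex conditions that verify exponential i-IOSS.

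A fixed horizon, however, does not make MHE tractable. These proofs compare the cost of the computed trajectory with that of the true one. They therefore need a global minimizer of a nonconvex program, or a point within a fixed factor \cite{KM} or tolerance \cite{Al} of the global minimum. Stability under limited computation is raised as a further direction in \cite{Hu}.

Existing work on that question is of three kinds. Schemes that perform a few local iterations need a good initial guess or additional convexity conditions \cite{Wynn,AG}. The suboptimal MHE of \cite{SM} is globally stable for any number of iterations, but inherits this from an auxiliary observer that must be given. Finally, convex surrogates have been proposed, including sequences of quadratic programs \cite{Kam}, semidefinite relaxations of MHE \cite{Kek}, moment-based filters \cite{Teng}, and offline searches over parametrized observers \cite{Man}. To the author's knowledge, none of these has been shown to be globally robustly stable from a detectability certificate alone.

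This work shows that a semidefinite proof of detectability is all that is needed to estimate the state by semidefinite programming. There are three contributions.
\begin{itemize}
\item A convex MHE is introduced whose error satisfies the certified detectability inequality with no loss (Theorem~\ref{thm:main}). With a certified quadratic i-IOSS Lyapunov function, horizon one suffices. With a polynomial one, the size of the program is polynomial in the dimension and the horizon (Corollary~\ref{cor:lyap}).
\item Under box constraints, exact robust stability is obtained with a fixed, polynomial number of operations per step (Theorem~\ref{thm:ops}). Certificates exist for all exponentially detectable polynomial systems on bounded boxes (Theorem~\ref{thm:complete}).
\item Without a certificate of bounded order, estimation is hard for every algorithm under standard complexity assumptions. Moreover, ordinary MHE is NP-hard to approximate on systems for which the convex MHE is efficient (Theorem~\ref{thm:hard}).
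\end{itemize}

Several ideas are borrowed. Moment and sum-of-squares relaxations are due to \cite{Las,Par}. Turning a sum-of-squares proof of identifiability into an estimator is the ``proofs to algorithms'' method of high-dimensional statistics \cite{RSS}. The variance identity behind Lemma~\ref{lem:key} is the classical mechanism of Kirszbraun's extension theorem \cite{Kir,Min}. Here that identity is applied to relaxed moments, which makes the estimator both tractable and lossless.

Sec.~\ref{sec:pre} fixes the setting, and Sec.~\ref{sec:def} defines the estimators. Sec.~\ref{sec:impl} proves the implication from certificates to stability. Sec.~\ref{sec:ops} bounds the computation and proves that certificates exist. Sec.~\ref{sec:hard} gives the lower bounds, and Sec.~\ref{sec:con} concludes.

\section{Notation, Setup and Preliminaries}\label{sec:pre}

The set of integers from $a$ to $b$ is $\I_{a:b}$, and $a\oplus b:=\max\{a,b\}$. The Euclidean and maximum norms are $|\cdot|$ and $|\cdot|_\infty$, and $|x|_P^2:=x^\top Px$. When two points or trajectories are compared, the second is primed and $\Delta$ denotes the difference, as in $\Delta G=G(\xi)-G(\xi')$. A \emph{box} is a product of closed intervals of positive length. An \emph{operation} is a real arithmetic operation, a square root or a comparison.

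The system is
\begin{equation}\label{eq:sys}
x_{t+1}=f(x_t,w_t),\qquad y_t=h(x_t)+v_t .
\end{equation}
The state is known to stay in a box $\X\subseteq\R^n$, the disturbance lies in a box $\W\subseteq\R^{n_w}$, and the noise $v_t\in\R^{n_y}$ is arbitrary. The maps $f$ and $h$ are defined everywhere, and $f$ is Lipschitz on $\X\times\W$. An estimator receives the measurements and priors $\bar x_0\in\X$ and $\bar w_t\in\W$, where usually $\bar w_t=0$. As in \cite{Hu}, known inputs are not displayed.

\begin{defn}(exp-i-IOSS)
System \eqref{eq:sys} is exp-i-IOSS if there are $c\ge1$ and $\lambda\in(0,1)$ such that any two trajectories that start in $\X$ and have disturbances in $\W$ satisfy, for all $t\ge0$,
\begin{equation}\label{eq:ioss}
|\Delta x_t|\le c\lambda^t|\Delta x_0|\oplus\max_{\tau\in\I_{0:t-1}}c\lambda^{t-\tau-1}\big(|\Delta w_\tau|\oplus|\Delta h(x_\tau)|\big).
\end{equation}
\end{defn}

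Detectability will be used through the \emph{window inequality}
\begin{equation}\label{eq:win}
|\Delta x_T|_P^2\le\eta|\Delta x_0|_P^2+\sum_{\tau=0}^{T-1}\big(|\Delta w_\tau|_{Q_\tau}^2+|\Delta h(x_\tau)|_{R_\tau}^2\big),
\end{equation}
where $T\ge1$, $\eta\in(0,1)$ and $P,Q_\tau,R_\tau\succ0$. If $c\lambda^T<1$, then \eqref{eq:ioss} gives \eqref{eq:win} with $P=I$, $\eta=c^2\lambda^{2T}$ and $Q_\tau=R_\tau=c^2\lambda^{2(T-\tau-1)}I$. For $T=1$, \eqref{eq:win} says that $|\Delta x|_P^2$ is an i-IOSS Lyapunov function.

The following two published results will be needed.

\begin{prop}\label{prop:SH}(Matrix Positivstellensatz, \cite[Cor.~1]{SH}; see also \cite{KS})
Let $g_0=1$ and $g_1,\dots,g_k$ be polynomials in $\zeta$. Suppose $C-|\zeta|^2=\sum_i\sigma_ig_i$ for some constant $C$ and sums of squares $\sigma_i$. If a symmetric polynomial matrix is positive definite wherever all $g_i\ge0$, then it is a finite sum of terms $g_iA^\top A$ with polynomial matrices $A$.
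\end{prop}

\begin{prop}\label{prop:ell}(Ellipsoid method, \cite[Thm.~2.4]{Bub})
Let a compact convex subset of $\R^D$ lie in a known ball of radius $R$ and contain a ball of radius $r$. Let $J$ be continuous and convex on it, with $|J|\le\bar J$, and let $0<e\le\bar J$. A feasible point with value within $e$ of the minimum is found in $O(D^2\log(2R\bar J/(re)))$ iterations. Each iteration uses one separation query, at most one evaluation of $J$ and its gradient, and $O(D^2)$ further operations.
\end{prop}

\section{Ordinary and Convex Moving-Horizon Estimation}\label{sec:def}

A candidate trajectory over a window consists of states $\chi_0,\dots,\chi_T$ and disturbances $\omega_0,\dots,\omega_{T-1}$ with $\chi_{\tau+1}=f(\chi_\tau,\omega_\tau)$. It is encoded by a vector $\xi$ in a set $K\subseteq\R^N$, in one of two standard ways.
\begin{itemize}
\item In the \emph{sequential} description, $\xi=(\chi_0,\omega_0,\dots,\omega_{T-1})$ and $K=\X\times\W^T$. The later states are functions of $\xi$.
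\item In the \emph{simultaneous} description, $\xi$ contains all states and disturbances, and $K$ is the subset of $\X^{T+1}\times\W^T$ on which the dynamics hold.
\end{itemize}
Auxiliary variables may be appended to $\xi$. At time $t\ge T$ define
\begin{align*}
F(\xi)&:=P^{1/2}\chi_T,\\
G(\xi)&:=\big((\eta P)^{1/2}\chi_0,\ (Q_\tau^{1/2}\omega_\tau)_\tau,\ (R_\tau^{1/2}h(\chi_\tau))_\tau\big),\\
b&:=\big((\eta P)^{1/2}\hat x_{t-T},\ (Q_\tau^{1/2}\bar w_{t-T+\tau})_\tau,\ (R_\tau^{1/2}y_{t-T+\tau})_\tau\big),
\end{align*}
where $\tau$ ranges over $\I_{0:T-1}$. \emph{Ordinary MHE} minimizes $V(\xi):=|b-G(\xi)|^2$ over $K$. The true trajectory segment is a point $\xi^\circ\in K$, with $F(\xi^\circ)=P^{1/2}x_t$ and
\begin{equation}\label{eq:Vtrue}
V(\xi^\circ)=\eta|x_{t-T}-\hat x_{t-T}|_P^2+\sum_{\tau=0}^{T-1}\big(|w_{t-T+\tau}-\bar w_{t-T+\tau}|_{Q_\tau}^2+|v_{t-T+\tau}|_{R_\tau}^2\big).
\end{equation}
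For trajectories in $K$, the window inequality \eqref{eq:win} reads
\begin{equation}\label{eq:p}
p(\xi,\xi'):=|\Delta G|^2-|\Delta F|^2\ge0\quad\text{on }K\times K .
\end{equation}

A \emph{relaxation} is a nonempty compact convex set $\M$ of linear functionals $E$ with $E(1)=1$. They act on a finite-dimensional space of functions of $\xi$ that contains $1$, $|F|^2$, $|G|^2$ and the components of $F$ and $G$. Write $\Var_E(F):=E(|F|^2)-|E(F)|^2$.

\begin{defn}(Convex MHE)
For $t\ge T$, the convex MHE over $\M$ solves
\begin{equation}\label{eq:cmhe}
J^\star:=\min_{E\in\M}J(E),\qquad J(E):=E(V)-\Var_E(F),
\end{equation}
and returns $\hat x_t:=P^{-1/2}E^\star(F)$ for a minimizer $E^\star$. Initially $\hat x_0:=\bar x_0$, and for $0<t<T$ the estimate $\hat x_t$ is the Euclidean projection of $f(\hat x_{t-1},\bar w_{t-1})$ onto $\X$.
\end{defn}

The objective is a linear function of $E$ plus $|E(F)|^2$, so it is convex.

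The main example is the moment relaxation. It applies when $F$ and $G$ are polynomial and $K=\{\xi:g_i(\xi)\ge0,\ i\in\I_{1:k}\}$ is bounded, with polynomials $g_i$. An equality constraint is listed as two inequalities. The list is always taken to include a \emph{box polynomial} $(\xi_j-\underline\xi_j)(\overline\xi_j-\xi_j)$ for every coordinate. If $K$ is a box, it includes nothing else. Put $g_0:=1$, choose $d$ with $\deg F,\deg G\le d$ and $\deg g_i\le2d$, and let $d_i:=d-\lceil\deg g_i/2\rceil$. Then $\M_d(K)$ consists of the linear functionals on polynomials of degree at most $2d$ with $E(1)=1$ and
\[
M_i(E):=\big(E(g_i\xi^{\alpha+\beta})\big)_{|\alpha|,|\beta|\le d_i}\succeq0,\qquad i\in\I_{0:k}.
\]
Equivalently, $E(g_iq^2)\ge0$ whenever $\deg q\le d_i$. This set is compact by Appendix~A, and it contains the evaluation at each point of $K$. Problem \eqref{eq:cmhe} is then a semidefinite program in the
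\[
D:=\tbinom{N+2d}{2d}\le(N+1)^{2d}
\]
moments $E(\xi^\alpha)$, with $k+1$ matrix inequalities of order at most $D$.

\begin{defn}(Robust stability)
An estimator is robustly globally exponentially stable (RGES) if there are $c\ge1$ and $\lambda\in(0,1)$ such that, for all trajectories, priors, noises and $t\ge0$,
\begin{equation}\label{eq:rges}
|x_t-\hat x_t|\le c\lambda^t|x_0-\bar x_0|\oplus\max_{\tau\in\I_{0:t-1}}c\lambda^{t-\tau-1}\big(|w_\tau-\bar w_\tau|\oplus|v_\tau|\big).
\end{equation}
\end{defn}

The next lemma is the usual passage from one window to all times, as in \cite{Hu,Sch}.

\begin{lem}\label{lem:iter}(From one window to RGES)
An estimator initialized as above is RGES if $|x_t-\hat x_t|_P^2\le\gamma V(\xi^\circ)$ for all $t\ge T$, where $0<\gamma\eta<1$.
\end{lem}
\begin{IEEEproof}
Let $e_t:=|x_t-\hat x_t|_P$ and $u_t:=|w_t-\bar w_t|\oplus|v_t|$. Since $f$ is Lipschitz and the projection is nonexpansive, $e_t^2\le c_1(e_0^2+\sum_{\tau<t}u_\tau^2)$ for $t<T$. Define $\lambda$ by $\lambda^{4T}=\gamma\eta$. By \eqref{eq:Vtrue}, $e_t^2\le\lambda^{4T}e_{t-T}^2+c_2\sum_{\tau=t-T}^{t-1}u_\tau^2$ for $t\ge T$. Iterating gives
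\[
e_t^2\le c_3\Big(\lambda^{4t}e_0^2+\sum_{\tau<t}\lambda^{4(t-\tau-1)}u_\tau^2\Big).
\]
The last sum is at most $(1-\lambda^2)^{-1}\max_{\tau<t}(\lambda^{t-\tau-1}u_\tau)^2$, which yields \eqref{eq:rges}.
\end{IEEEproof}

\section{Stability Implication from Certificates to Convex MHE}\label{sec:impl}

Inequality \eqref{eq:p} concerns pairs of trajectories, whereas \eqref{eq:cmhe} involves a single functional $E$. The two are linked by applying $E$ to both members of the pair. Define the linear functional $E\otimes E$ by
\[
(E\otimes E)\big(q_1(\xi)q_2(\xi')\big):=E(q_1)E(q_2).
\]

\begin{defn}\label{def:cert}(Certificate)
A polynomial in $(\xi,\xi')$ has a certificate of order $d$ on $K$ if it is a finite sum of terms
\[
g_i(\xi)\,g_j(\xi')\,q(\xi,\xi')^2,\qquad i,j\in\I_{0:k},
\]
where $q$ has degree at most $d_i$ in $\xi$ and at most $d_j$ in $\xi'$.
\end{defn}

This includes the usual sum-of-squares certificates of total degree $2d$ on $K\times K$. Searching for one is a semidefinite program.

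\begin{lem}\label{lem:key}(Error bound of the convex problem)
For any relaxation $\M$ and any data $b$, the following hold.

a) Let $E\in\M$ satisfy $J(E)\le J^\star+\epsilon^2$ with $\epsilon\ge0$. If the evaluation at $\xi$ belongs to $\M$, then
\[
|F(\xi)-E(F)|\le\sqrt{V(\xi)-J^\star}+\epsilon .
\]

b) Every $E\in\M$ satisfies $J(E)=|b-E(G)|^2+\frac12(E\otimes E)(p)$.

c) If $p$ has a certificate of order $d$, then $J\ge0$ on $\M_d(K)$. If \eqref{eq:p} holds, then $J\ge0$ on finitely supported probability distributions on $K$.
\end{lem}
\begin{IEEEproof}
a) Since $J$ is linear plus $|E(F)|^2$, for $E_1\in\M$ and $s\in(0,1)$ we have
\[
J^\star\le J\big((1-s)E^\star+sE_1\big)=(1-s)J^\star+sJ(E_1)-s(1-s)|E_1(F)-E^\star(F)|^2 .
\]
Subtract $J^\star$, divide by $s$ and let $s\to0$ to obtain
\[
|E_1(F)-E^\star(F)|^2\le J(E_1)-J^\star .
\]
Apply this to $E$ and to the evaluation at $\xi$. The latter has zero variance and hence cost $V(\xi)$. The triangle inequality gives the claim.

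b) Expanding the squares gives $E(V)=|b-E(G)|^2+\Var_E(G)$. It also gives $(E\otimes E)(|\Delta G|^2)=2\Var_E(G)$, and likewise for $F$.

c) By b), it suffices to show that $(E\otimes E)(p)\ge0$. For a probability distribution this is an average of nonnegative numbers. For $E\in\M_d(K)$, take one term of the certificate and write $q=\sum c_{\alpha\beta}\xi^\alpha\xi'^\beta$. Then
\begin{equation}\label{eq:kron}
(E\otimes E)\big(g_i(\xi)g_j(\xi')q^2\big)=c^\top\big(M_i(E)\otimes M_j(E)\big)c\ge0,
\end{equation}
because a Kronecker product of positive semidefinite matrices is positive semidefinite.
\end{IEEEproof}

\begin{thm}\label{thm:main}(Lossless implication)

a) Suppose that $p$ has a certificate of order $d$. Then the convex MHE over $\M_d(K)$ is RGES, and for all $t\ge T$,
\begin{equation}\label{eq:main}
|x_t-\hat x_t|_P^2\le\eta|x_{t-T}-\hat x_{t-T}|_P^2+\sum_{\tau=0}^{T-1}\big(|w_{t-T+\tau}-\bar w_{t-T+\tau}|_{Q_\tau}^2+|v_{t-T+\tau}|_{R_\tau}^2\big).
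\end{equation}
Solving \eqref{eq:cmhe} only to within $\epsilon^2$ adds at most $\epsilon$ to the resulting bound on $|x_t-\hat x_t|_P$.

b) Suppose that some map from priors and window measurements to estimates achieves \eqref{eq:main} for all priors, all noises and all trajectories in $K$. Then \eqref{eq:p} holds with the same weights.
\end{thm}
\begin{IEEEproof}
a) Lemma~\ref{lem:key}.c) gives $J^\star\ge0$. Lemma~\ref{lem:key}.a) at $\xi^\circ$ then gives $|x_t-\hat x_t|_P\le\sqrt{V(\xi^\circ)}+\epsilon$. For $\epsilon=0$ this is \eqref{eq:main}, and Lemma~\ref{lem:iter} applies with $\gamma=1$.

b) Take $\xi,\xi'\in K$, and choose the priors and measurements so that $b=G(\xi')$. These data arise from $\xi'$ with exact priors and no noise, so \eqref{eq:main} forces the estimate to equal $\chi'_T$. They also arise from $\xi$ with noise $h(\chi'_\tau)-h(\chi_\tau)$. Now \eqref{eq:main} states that $|\Delta F|^2\le|\Delta G|^2$.
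\end{IEEEproof}

Thus no estimator can guarantee \eqref{eq:main} with weights for which the system violates \eqref{eq:win}, and the convex MHE guarantees it for all weights that can be certified. It does not use the certificate, only its existence. The minimizer $E^\star$ need not come from a trajectory, or even from a probability distribution, and no rounding is performed.

\begin{rem}
The variance term is what makes the bound lossless. Suppose that $E$ minimizes $E(V)$ alone. Setting $\xi'=\xi^\circ$ in the certificate gives
\[
|E(F)-F(\xi^\circ)|^2\le E(|F-F(\xi^\circ)|^2)\le E(|G-G(\xi^\circ)|^2)\le2E(V)+2V(\xi^\circ)\le4V(\xi^\circ).
\]
So the plain moment relaxation of MHE is also RGES when $4\eta<1$. The same factor $4$ appears for globally optimal ordinary MHE in \cite[Thm.~1]{Sch}.
\end{rem}

Detectability is usually verified by a one-step Lyapunov function, which need not be quadratic. The next result covers this case with an order that is independent of the horizon.

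\begin{cor}\label{cor:lyap}(Polynomial i-IOSS Lyapunov functions)
Let $\X,\W$ be bounded, and let $f,h$ be polynomial with $\deg f\ge1$. Let $U(x,x')$ be a polynomial, $\mu\in(0,1)$ and $P_1,P_2,Q,R\succ0$. Suppose that
\begin{gather*}
p_1:=U-|\Delta x|_{P_1}^2,\qquad p_2:=|\Delta x|_{P_2}^2-U,\\
p_3:=\mu U+|\Delta w|_Q^2+|\Delta h|_R^2-U(f(x,w),f(x',w'))
\end{gather*}
have certificates of order $d'$, the first two on $\X$ and the third on $\X\times\W$. Let $P_2\preceq\sigma P_1$, and choose $T$ with $\eta:=\sigma\mu^T<1$. Use the simultaneous description with $P=P_1$, $Q_\tau=\mu^{T-\tau-1}Q$ and $R_\tau=\mu^{T-\tau-1}R$. Then Theorem~\ref{thm:main}.a) applies with
\[
d=\max\{d',\ \deg U\cdot\deg f,\ \deg h\}.
\]
\end{cor}
\begin{IEEEproof}
Let $p_i^{(\tau)}$ denote $p_i$ at stage $\tau$, and put
\[
r_\tau:=U(f(\chi_\tau,\omega_\tau),f(\chi'_\tau,\omega'_\tau))-U(\chi_{\tau+1},\chi'_{\tau+1}).
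\]
Telescoping gives the polynomial identity
\[
p=\mu^T|\Delta\chi_0|^2_{\sigma P_1-P_2}+\mu^Tp_2^{(0)}+p_1^{(T)}+\sum_{\tau=0}^{T-1}\mu^{T-\tau-1}\big(p_3^{(\tau)}+r_\tau\big).
\]
Only $r_\tau$ still needs a certificate. Exchange the scalar arguments of $U$ one at a time. This writes $r_\tau$ as a sum of terms $e(\xi)s$ and $e(\xi')s$, where $e$ is a component of $f(\chi_\tau,\omega_\tau)-\chi_{\tau+1}$ and $s$ is a polynomial in $(\xi,\xi')$ with
\[
\deg s\le(\deg U-1)\deg f\le2\big(d-\lceil\deg f/2\rceil\big).
\]
A polynomial of degree at most $2m$ is a difference of sums of squares of polynomials of degree at most $m$. Since both $e$ and $-e$ are among the $g_i$, each term has a certificate of order $d$.
\end{IEEEproof}

Here $N=(T+1)n+Tn_w$, so for fixed degrees the program has polynomial size in the dimensions and the horizon. The horizon condition $\sigma\mu^T<1$ replaces the condition $4\sigma\mu^T<1$ of \cite{Sch}.

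\begin{rem}\label{rem:relu}
Theorem~\ref{thm:main} is not confined to polynomial models. Let $\X,\W$ be bounded, and let $f,h$ be compositions of affine maps and rectifiers $a=\max\{z,0\}$. Append every $a$ to the sequential description. Then $F$, $G$ and every $z$ are affine in $\xi$, and a rectifier is described by $a\ge0$, $a-z\ge0$ and $a(a-z)=0$. The identity
\[
\Delta a\,(\Delta z-\Delta a)=a(a'-z')+a'(a-z)-a(a-z)-a'(a'-z')
\]
is a certificate of order one. Hence $p$ has a certificate of order one whenever $p-\sum_j\lambda_j\Delta a_j(\Delta z_j-\Delta a_j)$ is a positive semidefinite form in $\Delta\xi$ for some $\lambda_j\ge0$. This is the incremental sector test commonly used for neural networks \cite{Faz}.
\end{rem}

\section{Robust Stability with Bounded Computation}\label{sec:ops}

A fixed solver tolerance leaves a residual error in Theorem~\ref{thm:main}. The residual can be removed by rescaling the problem to the size of the current misfit. Unless stated otherwise, this section uses the sequential description, so $K$ is a box.

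Let $\ell$ be a Lipschitz constant of $G$ on $K$. Let $\kappa^{-2}$ be the smallest eigenvalue among $\eta P,Q_0,\dots,Q_{T-1}$. Fix $\theta\in(0,1]$ with $(1+\theta)^2\eta<1$. At time $t$, let $\xi^c$ be the Euclidean projection of the prior $(\hat x_{t-T},\bar w_{t-T},\dots,\bar w_{t-1})$ onto $K$, and set
\begin{equation}\label{eq:scale}
s:=\sqrt{V(\xi^c)},\quad\rho:=\frac{4\kappa s}{\theta},\quad\delta:=\frac{\theta s}{2(1+\kappa\ell)},\quad B:=\{\xi\in K:|\xi-\xi^c|_\infty\le\rho\}.
\end{equation}
The true segment need not lie in $B$. The next lemma shows that this does little harm.

\begin{lem}\label{lem:loc}(Localization)
Let \eqref{eq:p} hold. If $|z-F(\xi)|\le\sqrt{V(\xi)}+\delta$ for all $\xi\in B$, then
\[
|z-F(\xi)|\le(1+\theta)\sqrt{V(\xi)}\quad\text{for all }\xi\in K .
\]
\end{lem}
\begin{IEEEproof}
Fix $\xi\in K$ and write $\nu:=\sqrt{V(\xi)}$. The distance from $\xi$ to the prior is at most $\kappa\nu$, so $|\xi-\xi^c|\le\kappa\nu$. Hence $s\le(1+\kappa\ell)\nu$ and $\delta\le\theta\nu/2$, which settles the case $\xi\in B$. If $\xi\notin B$, then $\kappa\nu>\rho$, that is, $s<\theta\nu/4$. The hypothesis at $\xi^c$ and \eqref{eq:p} now give
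\[
|z-F(\xi)|\le|z-F(\xi^c)|+|G(\xi^c)-G(\xi)|\le(s+\delta)+(s+\nu)\le(1+\theta)\nu .
\]
\end{IEEEproof}

If $s=0$, then $z=F(\xi^c)$ meets the hypothesis, and the estimators below return $\hat x_t=P^{-1/2}F(\xi^c)$ without optimizing. Otherwise $B$ is a box.

For polynomial $G$ and bounded $K$, a specific $\ell$ is used. Let $\hat G$ be the sum of the components of $G$ after every coefficient is replaced by its absolute value. With $\bar m:=\max_{\xi\in K}|\xi|_\infty$, put
\begin{equation}\label{eq:ell}
\ell:=\sum_{j=1}^N\partial_j\hat G(\bar m,\dots,\bar m).
\end{equation}

\begin{thm}\label{thm:ops}(RGES with a fixed, polynomial number of operations)
Let $f,h$ be polynomial, let $K$ be bounded, and let $p$ have a certificate of order $d$. Solve \eqref{eq:cmhe} over $\M_d(B)$ to within $\delta^2$. The resulting estimator is RGES and satisfies \eqref{eq:main} with the right-hand side multiplied by $(1+\theta)^2$. Each step takes at most
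\[
(D+n_yT)^{O(1)}\log\frac{2(1+\kappa\ell)}{\theta}
\]
operations, independently of $t$, the priors and the measurements.
\end{thm}
\begin{IEEEproof}
\emph{Stability.} We first show that $\M_d(B)\subseteq\M_d(K)$. In one coordinate, write the box polynomial of $B$ as $l_1l_2$, where $l_1$ and $l_2$ are the signed distances to the two end points. Then $l_1+l_2=a$ is a positive constant. The box polynomial of $K$ is $(l_1+a_1)(l_2+a_2)$ with constants $a_1,a_2\ge0$, and
\[
(l_1+a_1)(l_2+a_2)=\Big(1+\frac{a_1+a_2}{a}\Big)l_1l_2+\frac{a_2l_1^2+a_1l_2^2}{a}+a_1a_2 .
\]
Multiplying by $q^2$ with $\deg q\le d-1$ proves the inclusion. By Lemma~\ref{lem:key}.c), $J\ge0$ on $\M_d(B)$. By Lemma~\ref{lem:key}.a), the computed $z=E(F)$ meets the hypothesis of Lemma~\ref{lem:loc}. Lemma~\ref{lem:iter} then applies with $\gamma=(1+\theta)^2$.

\emph{Operation count.} Let $m$ be the center of $B$ and let $\rho_j\le\rho$ be its half-widths. The substitution $\xi_j=m_j+\rho_j\zeta_j$ identifies $\M_d(B)$ with the fixed set $\M_d([-1,1]^N)$. By Appendix~A, this set has radii $R,r$ with $\log(R/r)\le D^{O(1)}$, and its elements satisfy $|E(\zeta^\alpha)|\le1$.

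It remains to bound $J/\delta^2$. Let $\|q\|_1$ be the sum of the absolute values of the coefficients of $q$ as a polynomial in $\zeta$. Since $|m_j|+\rho_j\le\bar m$, \eqref{eq:ell} gives
\[
\sum_i\|G_i-G_i(m)\|_1\le\hat G\big((|m_j|+\rho_j)_j\big)-\hat G\big((|m_j|)_j\big)\le\ell\rho .
\]
It follows that $|G(\xi^c)-G(m)|\le\ell\rho$. Since $E(q^2)\le\|q\|_1^2$, it also follows that $E(|G-G(m)|^2)\le\ell^2\rho^2$. Therefore
\[
0\le J(E)\le E(V)\le2|b-G(m)|^2+2E(|G-G(m)|^2)\le4(s+\ell\rho)^2\le\frac{256(1+\kappa\ell)^4}{\theta^4}\,\delta^2 .
\]
The scale $s$ has cancelled, so Proposition~\ref{prop:ell} bounds the number of iterations by $D^{O(1)}\log(2(1+\kappa\ell)/\theta)$.

A separation query is answered by symmetric Gaussian elimination on the $N+1$ matrices $M_i(E)$. This either confirms semidefiniteness or produces $c$ with $c^\top M_i(E)c<0$, which defines a separating hyperplane. These queries, the evaluations of $J$ and its gradient, and the expansion of the objective in $\zeta$ each take $(D+n_yT)^{O(1)}$ operations.
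\end{IEEEproof}

\begin{rem}\label{rem:gen}
In Corollary~\ref{cor:lyap} and Remark~\ref{rem:relu}, $K$ is not a box and $\M_d(K)$ may have empty interior. A polynomial count is still available, with an additive error $\epsilon$. Let $C$ be the bounding box, and let $H\ge1$ bound the spectral norms of all $M_i(E)$ on $\M_d(C)$. Let $\Lambda$ be $H$ times the sum of the squared coefficients of all polynomials $q$ in the certificate. Minimize $J(E)+\Lambda u$ over $E\in\M_d(C)$ and $u\in[0,3H]$, subject to $M_i(E)\succeq-uI$ for all $i$.

On this set $M_i\otimes M_j\succeq-HuI$, so the objective is nonnegative by the identity in \eqref{eq:kron}. It equals $V(\xi^\circ)$ at the true segment with $u=0$. The proof of Lemma~\ref{lem:key}.a) thus bounds the error by $\sqrt{V(\xi^\circ)}+\epsilon$. After $C$ is rescaled to the cube, the feasible set contains the ball of radius $r$ about $(E_0,2H)$, with $E_0$ and $r$ from Appendix~A. By Proposition~\ref{prop:ell}, the count is polynomial in $D$, $k$, $n_yT$, and the logarithms of $1/\epsilon$, $H$ and the range of the objective.
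\end{rem}

We next show that certificates always exist after an arbitrarily small change of the weights. Strict positivity cannot be invoked directly, because $p$ vanishes on the diagonal $\xi=\xi'$. A second part treats systems with no algebraic structure, at exponential cost.

\begin{thm}\label{thm:complete}(Convex MHE from detectability alone)
Let \eqref{eq:p} hold in the sequential description.

a) (Polynomial systems) Let $f,h$ be polynomial and $K$ bounded. Replace $\eta$ by any $\tilde\eta\in(\eta,1)$ and each $Q_\tau$ by any $\tilde Q_\tau\succ Q_\tau$. Then the resulting $p$ has a certificate of some order.

b) (Lipschitz systems) Let $f,h$ be globally Lipschitz, with $K$ possibly unbounded. Then there is an RGES convex MHE that solves a quadratic program over a simplex. It satisfies \eqref{eq:main} up to the factor $(1+\theta)^2$. Each step takes $(2N\kappa\ell/\theta)^{O(N)}$ evaluations of $(F,G)$ and operations on vectors of that size.
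\end{thm}
\begin{IEEEproof}
a) With the new weights, $p\ge\varepsilon|\Delta\xi|^2$ on $K\times K$ for some $\varepsilon>0$. Averaging the Jacobians along the segment from $\xi'$ to $\xi$ gives polynomial matrices $A_F,A_G$ with $\Delta F=A_F\Delta\xi$ and $\Delta G=A_G\Delta\xi$. Thus $p=\Delta\xi^\top H\Delta\xi$, where $H(\xi,\xi'):=A_G^\top A_G-A_F^\top A_F$.

Letting $\xi'$ approach an interior point $\xi$ from any direction shows that $H(\xi,\xi)\succeq\varepsilon I$. By continuity this holds for all $\xi\in K$. Define
\[
H_c:=H+c\big(|\Delta\xi|^2I-\Delta\xi\,\Delta\xi^\top\big),
\]
so that $\Delta\xi^\top H_c\Delta\xi=p$ for every $c$. We claim that $H_c\succ0$ on $K\times K$ for large $c$, by the argument of Finsler's lemma.

On the compact set of triples $(\xi,\xi',e)$ with $\xi,\xi'\in K$ and $|e|=1$, consider
\[
\varphi_1:=e^\top He,\qquad\varphi_2:=|\Delta\xi|^2-(e^\top\Delta\xi)^2\ge0 .
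\]
If $\varphi_2=0$, then either $\Delta\xi=0$ or $e=\pm\Delta\xi/|\Delta\xi|$. In both cases $\varphi_1\ge\varepsilon$. So $\varphi_2$ is bounded away from zero on the compact set where $\varphi_1\le0$, and $\varphi_1+c\varphi_2>0$ everywhere for large $c$. This proves the claim.

The box polynomials of $K\times K$ meet the hypothesis of Proposition~\ref{prop:SH}, as is seen by summing over the coordinates the identity
\[
\underline\xi_j^2+\overline\xi_j^2-\xi_j^2=2(\xi_j-\underline\xi_j)(\overline\xi_j-\xi_j)+(\xi_j-\underline\xi_j-\overline\xi_j)^2 .
\]
Hence $H_c$ is a finite sum of terms $gA^\top A$, where $g$ is $1$ or a box polynomial in $\xi$ or in $\xi'$. Then $p$ is the sum of the terms $g|A\Delta\xi|^2$, which is a certificate.

b) Divide each side of $B$ into $k_0:=\lceil32\sqrt N\kappa\ell(1+\kappa\ell)/\theta^2\rceil$ equal parts, and let $\Gamma$ be the set of the $k_0^N$ cell centers. Every $\xi\in B$ is within $\sqrt N\rho/k_0\le\delta/(4\ell)$ of $\Gamma$. Solve \eqref{eq:cmhe} over the probability distributions on $\Gamma$ to within $\delta^2/4$. By Lemma~\ref{lem:key}, $z=E(F)$ satisfies $|z-F|\le\sqrt V+\delta/2$ on $\Gamma$. Both $\sqrt V$ and, by \eqref{eq:p}, $F$ are $\ell$-Lipschitz. Hence $|z-F|\le\sqrt V+\delta$ on $B$, and Lemmas~\ref{lem:loc} and~\ref{lem:iter} give stability.

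In terms of its $k_0^N-1$ free weights, the simplex lies in the unit ball and contains a ball of radius $1/(2k_0^N)$. On it, $0\le J\le(s+\ell\sqrt N\rho)^2$, and the ratio of this bound to $\delta^2$ is polynomial in $N$, $\kappa\ell$ and $1/\theta$. Since $\kappa\ell\ge1$, Proposition~\ref{prop:ell} gives the stated count.
\end{IEEEproof}

\begin{cor}\label{cor:iff}
Suppose that $f(\X\times\W)\subseteq\X$. Let $f,h$ be polynomial with $\X,\W$ bounded, or let them be globally Lipschitz. Then an RGES convex MHE with a fixed amount of computation per step exists if and only if the system is exp-i-IOSS.
\end{cor}
\begin{IEEEproof}
\emph{Sufficiency.} Inequality \eqref{eq:ioss} implies \eqref{eq:win}. Apply Theorems~\ref{thm:complete}.a) and~\ref{thm:ops} in the polynomial case, and Theorem~\ref{thm:complete}.b) in the Lipschitz case.

\emph{Necessity.} This is the argument of \cite{ART}. Given the exact priors and outputs of one trajectory, an RGES estimator reproduces that trajectory. The same data are explained by any other trajectory with suitable noise, and \eqref{eq:rges} becomes \eqref{eq:ioss}.
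\end{IEEEproof}

\begin{rem}
The practical stability that \cite{Hu} obtains under asymptotic i-IOSS also has a convex counterpart. Let $f,h$ be polynomial and $K$ bounded, and let \eqref{eq:ioss} hold with $c\lambda^\tau s$ replaced by a $\mathcal{KL}$ function $\alpha(s,\tau)$. Given $\epsilon>0$, choose $T$ and $\sigma>0$ with $\alpha(\operatorname{diam}\X,T)\oplus\alpha(\sigma,0)\le\epsilon$. Take $P=I$, $\eta=1/2$ and $Q_\tau=R_\tau\succ(\operatorname{diam}F(K)/\sigma)^2I$.

If all $|\Delta w_\tau|$ and $|\Delta h(x_\tau)|$ are at most $\sigma$, then $|\Delta F|\le\epsilon$. Otherwise $|\Delta G|\ge|\Delta F|$. So $p+2\epsilon^2>0$ on $K\times K$, and this polynomial has a certificate by the scalar case of Proposition~\ref{prop:SH}. Lemma~\ref{lem:key}.b) and \eqref{eq:kron} give $J^\star\ge-\epsilon^2$. Hence \eqref{eq:main} holds with $\epsilon^2$ added to its right-hand side.
\end{rem}

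\section{Computational Limits}\label{sec:hard}

Theorem~\ref{thm:complete} gives no polynomial bound. This section shows that none can be expected, for MHE or for any other estimator. Time is now measured in bit operations.

Let $\psi$ be a 3-CNF formula with $n$ variables and $m$ clauses, and let $S\subseteq\I_{1:n}$. Call $(\psi,S)$ \emph{unambiguous} if no two distinct satisfying assignments agree on $S$. Define a polynomial map $\phi:\R^n\to\R^{n+m}$ as follows. Its first $n$ components are $x_i(1-x_i)$. Each clause contributes the product over its literals of $1-x_i$ for a positive literal and $x_i$ for a negative one. Then $\phi$ vanishes at every satisfying assignment. Consider the system
\begin{equation}\label{eq:hardsys}
\X=[0,1]^n,\quad\W=[-1,1],\quad f(x,w)=x,\quad h(x)=\big(x_S,\ \phi(x),\ \phi(x)\otimes x\big),
\end{equation}
where $x_S$ collects the coordinates in $S$. It has degree at most four.

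\begin{lem}\label{lem:hard}(Detectability of the hard systems)

a) If $x\in\X$ and $|\phi(x)|_\infty<1/8$, then $x$ is at maximum-norm distance less than $1/4$ from a satisfying assignment.

b) If $(\psi,S)$ is unambiguous, then $|\Delta x|_\infty\le16|\Delta h|_\infty$ on $\X\times\X$. Hence \eqref{eq:hardsys} is exp-i-IOSS with $c=16\sqrt n$ and $\lambda=1/2$, and it satisfies \eqref{eq:win} with $T=1$, $P=I$, $\eta=1/2$, $Q_0=1$ and $R_0=256nI$.
\end{lem}
\begin{IEEEproof}
a) Since $x_i(1-x_i)\ge3/16$ on $[1/4,3/4]$, each $x_i$ is at distance less than $1/4$ from $0$ or $1$. If the rounded point violated a clause, the corresponding component of $\phi(x)$ would be at least $(3/4)^3>1/8$.

b) The identity $\phi_j(x)\Delta x_i=\Delta(\phi_jx_i)-x'_i\Delta\phi_j$ gives $|\phi(x)|_\infty|\Delta x|_\infty\le2|\Delta h|_\infty$. The same holds with $x'$ in place of $x$. This proves the bound unless both $|\phi(x)|_\infty$ and $|\phi(x')|_\infty$ are below $1/8$. In that case, both points round to satisfying assignments by a).

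If the two assignments differ, they differ on $S$, so $|\Delta h|_\infty\ge1/2\ge|\Delta x|_\infty/2$. If they coincide, then for every $i$,
\[
|\Delta\phi_i|=|\Delta x_i|\,|1-x_i-x'_i|\ge|\Delta x_i|/2 .
\]
The remaining statements follow because the state is constant and $|\Delta x|\le16\sqrt n|\Delta h|$.
\end{IEEEproof}

Say that an algorithm \emph{locates the state} of \eqref{eq:hardsys} if, for every $x_0\in\{0,1\}^n$, it returns from the noise-free outputs a point at distance less than $1/2$ from $x_0$. A randomized algorithm must do so with probability at least $2/3$. An RGES estimator locates the state after $O(\log(2cn)/(1-\lambda))$ steps. It therefore does so in polynomial time if its time per step, $\log c$ and $1/(1-\lambda)$ are polynomially bounded.

\begin{thm}\label{thm:hard}(Lower bounds)

a) (All estimators) Suppose that a randomized algorithm, given the model, locates the state of every unambiguous system \eqref{eq:hardsys} in polynomial time. Then $\mathrm{NP}=\mathrm{RP}$. If this can be done in time $2^{\varepsilon n}m^{O(1)}$ for every $\varepsilon>0$, then the randomized exponential time hypothesis fails.

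b) (Unlimited offline design) There is a sequence of unambiguous systems \eqref{eq:hardsys}, constructible in polynomial time, with the following property. If circuits of polynomial size locate their states, then circuits of polynomial size factor integers.

c) (Ordinary MHE) Given $A\ge1$, it is NP-hard to find a feasible point of ordinary MHE whose cost is at most $A$ times the minimum. This holds even for $T=1$ and systems with a certificate of order three.
\end{thm}
\begin{IEEEproof}
a) Given $\psi$, build \eqref{eq:hardsys} with $S=\emptyset$. Run the algorithm on the outputs $y_t\equiv0$, stopping it at its time bound. Round the result, and accept if it satisfies $\psi$. An unsatisfiable formula is never accepted. If $\psi$ has exactly one satisfying assignment, then the system is unambiguous and $y_t\equiv0$ is its true output from that assignment. The formula is then accepted with probability at least $2/3$.

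This solves 3-SAT under the promise of at most one solution. A randomized polynomial-time algorithm for that problem implies $\mathrm{NP}=\mathrm{RP}$ \cite{VV}. Randomized algorithms with time $2^{\varepsilon n}m^{O(1)}$ for every $\varepsilon>0$ imply the same for general 3-SAT \cite{CIKP}, which is the failure of the hypothesis.

b) Primality is decidable in polynomial time \cite{AKS}. For each input length, one can therefore construct a circuit that checks whether $z$ lists the prime factors of $a$ in nondecreasing order, in a fixed format. Introducing one variable per gate gives a 3-CNF formula with exactly one satisfying assignment for each $a\ge2$, and none for other $a$. Let $S$ index the bits of $a$. The pair is unambiguous. The output from the assignment belonging to $a$ is $(a,0,0)$, and locating the state reveals the factors.

c) For an arbitrary $\psi$, keep $\X$, $\W$ and $f$, but take $h(x)=(x,M\phi(x))$ with an integer $M$ such that $M^2>96nA$. Use $T=1$, $\eta=1/2$ and identity weights. Then
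\[
p=\tfrac12|\Delta\chi_0|^2+|\Delta\omega_0|^2+M^2|\Delta\phi|^2,
\]
which is a certificate of order three. With zero priors and zero measurement,
\[
V=\tfrac32|\chi_0|^2+|\omega_0|^2+M^2|\phi(\chi_0)|^2 .
\]
If $\psi$ is satisfiable, the minimum is at most $3n/2$. Otherwise $V\ge M^2/64>3nA/2$ on $K$, by Lemma~\ref{lem:hard}.a). A point within the factor $A$ of the minimum thus decides satisfiability.
\end{IEEEproof}

For the systems in part c), $D$ and $\log(\kappa\ell)$ are polynomially bounded. Theorem~\ref{thm:ops} gives an RGES estimator with a polynomial number of operations, although even the constant-factor suboptimality allowed in \cite{KM} is NP-hard to achieve. Robust estimation is therefore an easier task than the optimization traditionally used to perform it.

\section{Conclusion}\label{sec:con}

A sum-of-squares certificate of exponential detectability was shown to imply robust global exponential stability of a convex MHE, with exactly the certified rate and gains. Neither a global nonconvex solver nor an auxiliary observer is needed. Under box constraints, a fixed number of operations per step suffices, polynomial in the dimension for certificates of fixed order. Every exp-i-IOSS polynomial system on a bounded box has a certificate, but detectability alone does not give a polynomial-time estimator unless $\mathrm{NP}=\mathrm{RP}$.

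Some questions remain. No bound on the order is proved in Theorem~\ref{thm:complete}.a). When $K$ is not a box, the operation count is established only with an additive tolerance. The counts are worst-case bounds in real arithmetic, and moment relaxations are large in practice, so implementations that exploit sparsity deserve study.

\section*{Appendix A. Geometry of the Moment Relaxation on the Cube}

Let $E\in\M_d([-1,1]^N)$, whose box polynomials are $1-\zeta_j^2$.

\emph{Outer ball.} For $|\beta|\le d-1$, the constraint $E((1-\zeta_j^2)\zeta^{2\beta})\ge0$ gives $E(\zeta_j^2\zeta^{2\beta})\le E(\zeta^{2\beta})$. By induction, $0\le E(\zeta^{2\alpha})\le1$ for $|\alpha|\le d$. The $2\times2$ minors of $M_0(E)$ then give $|E(\zeta^\alpha)|\le1$ for all $|\alpha|\le2d$. So the vector of the $D-1$ nonconstant moments lies in the ball of radius $R=\sqrt D$ about the origin. After an affine change of variables, the same argument shows that every $\M_d(K)$ is bounded, and hence compact.

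\emph{Inner ball.} Let $E_0$ be the mean with respect to the uniform distribution on the cube. The moment $E_0(\zeta^\alpha)$ is zero if some $\alpha_j$ is odd, and equals $\prod_j(\alpha_j+1)^{-1}$ otherwise. For $|\alpha|\le2d$, at most $d$ of these factors differ from one. All moments are therefore integer multiples of $1/\nu$, where $\nu:=((2d+1)!)^d$.

Each $M_i(E_0)$ is positive definite, has order at most $D$, and has entries in $[-1,1]$. Its determinant is thus at least $\nu^{-D}$, and its eigenvalues are at most $D$. Hence its smallest eigenvalue is at least $(\nu D)^{-D}$.

Moving the moment vector by a distance $r$ changes each entry of $M_i$ by at most $2r$, and so changes its eigenvalues by at most $2Dr$. Consequently $\M_d([-1,1]^N)$ contains the ball about $E_0$ of radius
\[
r:=(\nu D)^{-D}/(2D).
\]
Since $d\le D$, it follows that $\log(R/r)\le D^{O(1)}$.

\end{document}
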